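\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\YES}{\texttt{YES}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{A Simpler Succinct Filter for Sets of Unknown Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{filter} stores a growing set $S\subseteq[u]$ and tests membership with
false positive rate $\epsilon$. Liu, Yin and Yu (ICALP 2020) constructed a
filter whose space follows the current size $n$ of the set. It takes
$n(\log(1/\epsilon)+\log\log n+O(\log\log\log u))$ bits, besides $u^c$
precomputed bits, and its operations take constant worst-case time, with
failure probability $u^{-C}$.

We give a simpler proof of this theorem. The core of their construction is
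replaced by two append-only structures:
\begin{itemize}
\item a buffer that is emptied by a circular sweep, which packs many lists
into one array and is analyzed by a short potential argument;
\item a plain sequence of labels, one per item, which leads a query to the only
item that can match it.
\end{itemize}
Nothing is sorted in the background, and stored items need no pointers. The
only result used without proof is the existence of highly independent hash
functions with constant evaluation time.
\end{abstract}

\section{Introduction}

A filter is an approximate representation of a set $S$ of keys from
$[u]=\{0,\dots,u-1\}$. It has two operations:
\begin{itemize}
\item insert($x$) adds $x$ to $S$;
\item lookup($x$) answers \YES{} if $x\in S$, and answers \YES{} with
probability at most $\epsilon$ if $x\notin S$.
\end{itemize}
When the size of $S$ is known in advance, about $\log(1/\epsilon)$ bits per key
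are necessary and sufficient~\cite{CFGMW}.\footnote{Logarithms are to base 2.}
When it is not, one wants the space to follow the current size $n$. Rebuilding
does not achieve this directly, since a filter has forgotten its keys. Pagh,
Segev and Wieder~\cite{PSW} proved that the requirement has a price: the space
must reach $(1-o(1))n(\log(1/\epsilon)+(1-O(\epsilon))\log\log n)$ bits. They
matched this up to the constant in front of $\log\log n$, with expected
amortized insertion time. Liu, Yin and Yu~\cite{LYY} then obtained the constant
$1$ together with worst-case constant time. The purpose of this paper is to
give a simpler proof of their result.

\subsection{Main Results}

\begin{theorem}[Dynamic filter, informal; \cite{LYY}]\label{thm:informal}
There is a filter with false positive rate $\epsilon$ that occupies
$(1+o(1))n(\log(1/\epsilon)+\log\log n)$ bits whenever it holds $n>u^{0.001}$
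keys and that, with high probability, performs all operations in constant
worst-case time.
\end{theorem}

We prove the formal version, Theorem~\ref{thm:main}, in the same model and with
the same redundancy, failure probability and range of parameters
as~\cite{LYY}. That paper also gives a dictionary and a variant for a second
memory model, which we do not treat.

\subsection{Related Work}

\paragraph{Succinct Dictionaries.}
Raman and Rao~\cite{RR} gave a resizable succinct dictionary with amortized
updates. Arbitman, Naor and Segev~\cite{ANS} obtained worst-case constant time
for a fixed capacity. Bender et al.~\cite{BFKKL} reduced the redundancy of
resizable dictionaries to any fixed iterated logarithm of $n$ bits per key,
with a considerably more elaborate construction. These structures look up keys
of one fixed length, whereas a growing filter holds hash values of many
lengths. Recent work of Blelloch et al.~\cite{BHKLZ} on compressed arrays gives
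further succinct dictionaries, and filters of fixed capacity.

\paragraph{Filters for Sets of Unknown Sizes.}
InfiniFilter~\cite{Infini} and Aleph Filter~\cite{Aleph} are practical growing
filters. Bercea and Even~\cite{BE22} studied the related problems of extendable
perfect hashing and retrieval. Kuszmaul, Putterman, Xu, Zhou and
Zhou~\cite{KPXZZ} support deletions as well, in
$n\log(1/\epsilon)+O(n\log\log n)$ bits. Their bound leaves open the constant
that Theorem~\ref{thm:informal} fixes. We know of no earlier proof of
Theorem~\ref{thm:main} other than the one in~\cite{LYY}.

\subsection{Previous Construction}

Following~\cite{PSW}, the filter of~\cite{LYY} stores a prefix of the hash
value of each key, and later keys get longer prefixes. A lookup asks whether
some stored string is a prefix of the hash value of the query. Short strings
are recorded in a bitmap. The others are held in a table, and they are moved
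gradually to a larger table each time $n$ doubles. We keep this outer layer,
which appears with proofs in Sections~\ref{sec:filter} and~\ref{sec:prefix}.

The difficulty lies in the table. Let $L=\lceil\log u\rceil$. A growing array
has a header of $\Theta(L)$ bits, so strings are grouped into buckets of about
$L$ strings, with one array each. If a bucket kept its strings in order of
arrival, finding them would cost $\log L\approx\log\log u$ more bits per
string. This is as large as the term whose constant is at stake.

In~\cite{LYY} a bucket is therefore cut into \emph{data blocks} of $L/\log L$
strings. Each full block is sorted in place by a background process, so a block
can be in three states, each with its own search procedure. A query passes
through a sorted collection of adaptive prefixes~\cite{BFGJMS}, a list of
indicators, and then either one of two buffers or an array of navigators. The
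navigators do not fit in $O(1)$ words. They too are updated in the background,
and they must be usable while half updated.

\subsection{Our Techniques}

We divide a bucket into about $L/\log L$ \emph{cells}, each expecting about
$\log L$ strings. Within a cell we can afford to keep the order of arrival,
since it costs only about $\log\log L$ bits per string. Two tasks remain.

\paragraph{Giving Each Cell Its Own List.}
We keep a buffer with as many places as there are cells, and a cursor that
circles through the cells. To make room for a new item, the cursor advances to
the next cell that has an item in the buffer, and that item moves to the end of
the array. Write $0$ for each move of the cursor and $1$ for each item that
leaves the buffer. This record locates every item that has left, and it has
only $O(L)$ bits. So one rule, applied once per insertion, does the work of the
blocks, the sorting, the indicators and the navigators.

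The rule is a form of \emph{replacement selection}, the classical way of
forming runs in external sorting~\cite[\S5.4.1]{Knuth}. The idea that sorted
runs of $L/\log L$ strings suffice is from~\cite{LYY}, and unary records of
this kind are standard (see, e.g.,~\cite{BE19}). What we add is the observation
that replacement selection produces the runs online, together with an index of
$O(1)$ words.

\paragraph{Searching a Cell.}
Each string gets as a \emph{label} its shortest prefix that separates it from
the \emph{earlier} strings of its cell. A query only has to examine the last
string whose label matches. This is a variant of the adaptive prefixes
of~\cite{BFGJMS} and of the search in a Patricia trie~\cite{Morrison}, in which
labels are never extended or reordered. With high probability, the labels of
each cell fit in $O(1)$ words.

\section{Preliminaries}

\subsection{Notation and Parameters}

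Fix constants $C>1$ and $0<c<1$, and assume that $u$ is sufficiently large.
Hidden constants may depend on $C$ and $c$, but not on $\epsilon$. Put
\[
L=\lceil\log u\rceil,\quad
N=(\lceil C\rceil+5)L,\quad
\kappa=\lceil\log\log L\rceil,\quad
K=2^{\kappa},\quad
i_0=\lfloor\log L\rfloor,\quad
M=2^{i_0-\kappa}.
\]
Thus $7L\le N=O(L)$, $\kappa=O(\log\log\log u)$, $\log L\le K<2\log L$ and
$M\log L\le L$. The length of a binary string $s$ is $|s|$. A string counts as
a prefix of itself. A set of strings is \emph{prefix-free} if no member is a
prefix of another.

\subsection{Computational Model}

As in~\cite{LYY}, we use a word RAM with word size $w=\Theta(\log u)$, whose
memory is a collection of \emph{extendable arrays}~\cite{RR}. In constant time
one can access an entry, add or remove a last entry, or create or destroy an
empty array. An array with $m$ entries of $r=O(w)$ bits occupies $mr+O(w)$
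bits. Any string of $O(L)$ bits can be copied, shifted or extended in constant
time. The sequence of operations is fixed independently of the random bits.

\subsection{Random Functions}

\begin{theorem}[Siegel~\cite{Siegel}; Thorup~\cite{Thorup}]\label{thm:hash}
There is a random function $h:[u]\to\{0,1\}^{N}$ whose values at any $N$
distinct keys are independent and uniform, which is described by $u^{c/2}$ bits
and can be evaluated in constant worst-case time.
\end{theorem}

This follows from Theorem~1(a) and Lemma~2 of~\cite{Thorup}, which give
independence $u^{\Omega(1)}$. We fix once and for all a first-level function
with the property in Theorem~1(a), so that the independence is exact.

\subsection{Scans}

All our work on short strings uses one form of the ``Four Russians''
method~\cite{ADKF}. A \emph{scan} is a deterministic machine with $O(1)$
read-only input strings of $O(L)$ bits. It has one head on each string, which
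moves at most one position left or right per step. Its state has $O(\log L)$
bits and includes the head positions. It receives its arguments in the initial
state, halts within $O(L)$ steps, and leaves its result in the final state. For
example, a scan can find the first $1$ in a string, or the length of the
longest common prefix of two strings.

\begin{lemma}\label{lem:scan}
A scan can be run in constant time with a precomputed table of $u^{c/2}$ bits.
\end{lemma}

\begin{proof}
Let the scan have $k$ heads, and put $\tau=\lfloor cL/(8k)\rfloor$. The state
after $\tau$ more steps is determined by the current state and the $2\tau+1$
bits around each head. A table of this function has
$L^{O(1)}2^{cL/4}\le u^{c/2}$ bits, and $O(L/\tau)=O(1)$ lookups run the scan
to its end.
\end{proof}

\section{Filters for Sets of Unknown Sizes}\label{sec:filter}

\begin{theorem}[Dynamic filter, formal]\label{thm:main}
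Let $C>1$ and $0<c<1$ be constants, let $0<\epsilon<1$, and let
$w=\Theta(\log u)$. There is a filter for $[u]$ with the following guarantees
for every sequence of fewer than $u$ insertions.
\begin{enumerate}
\item After $n\ge\log u$ insertions it occupies
$n(\log(1/\epsilon)+\log\log n+O(\log\log\log u))$ bits, in addition to $u^c$
precomputed bits that do not depend on the input.
\item Insertions and lookups take constant time in the worst case.
\item An insertion may report failure. The probability, over the precomputed
bits, that this ever happens is at most $u^{-C}$.
\item Conditioned on no failure, there are no false negatives and each lookup
has false positive rate at most $\epsilon$.
\end{enumerate}
\end{theorem}

Taking $c<0.001$ gives Theorem~\ref{thm:informal}.

The $t$-th insertion belongs to \emph{stage} $\max\{i_0,\lceil\log t\rceil\}$.
Stages are thus numbered from $i_0$ to at most $L$, and at most $2^i$ keys have
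arrived by the end of stage $i$. The \emph{fingerprint} of a key $x$ inserted
in stage $i$ is the prefix of $h(x)$ of length
\[
\ell_i=\min\bigl\{N,\ i+\lceil\log(2iK/\epsilon)\rceil\bigr\}.
\]
Note that $\ell_i\ge i$ and that $\ell_i$ is nondecreasing.

\begin{lemma}[Prefix matching]\label{lem:prefix}
There is a deterministic data structure that receives the fingerprints one at a
time and has the following properties.
\begin{enumerate}
\item After $n\ge L$ insertions it occupies $n(\ell_i-i+O(\kappa))$ bits, where
$i=\lceil\log n\rceil$, in addition to the tables of $O(1)$ scans.
\item Insertions and queries take constant time in the worst case.
\item It reports failure with probability at most $2^{2L-N}$ over $h$.
\item Unless it has failed, it correctly answers whether some fingerprint is a
prefix of a given string $y$, where $\ell_i\le|y|\le N$ and $i$ is the current
stage.
\end{enumerate}
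\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To insert a key, insert its fingerprint. To look up $x$, query $h(x)$. The
precomputed bits consist of $h$, the scan tables, the numbers $\ell_i$, and one
bit that says whether $h$ is injective on $[u]$. If it is not, the first
insertion reports failure.\footnote{This bit only serves to cover
$\epsilon<u^{-C}$. For larger $\epsilon$ we have $\ell_i<N$ in all stages, and
it can be omitted.}

The time bound is immediate. The space bound follows from
$\ell_i-i\le\log(1/\epsilon)+\log i+\kappa+2$. The function $h$ is not
injective with probability at most $2^{2L-N}$, so the total failure probability
is at most $2^{2L+1-N}\le u^{-C}\le1/2$.

Without a failure there are clearly no false negatives. A false positive at $x$
requires $h(x)$ to share its first $\ell_i$ bits with the hash value of another
key, inserted in some stage $i$. If $\ell_i=N$, injectivity rules this out.
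Otherwise it has probability $2^{-\ell_i}$ for each such key. Hence
\[
\Pr[\text{false positive at $x$ and no failure}]
\le\sum_{i=i_0}^{L}2^i\cdot\frac{\epsilon}{2iK\,2^{i}}
\le\frac{\epsilon\ln L}{2K}\le\frac\epsilon2 .
\]
Conditioning on no failure at most doubles this bound.
\end{proof}

\section{Prefix Matching Upper Bound}\label{sec:prefix}

We derive Lemma~\ref{lem:prefix} from a table of known capacity, which is built
in Section~\ref{sec:table}. Put $a_i=i-\kappa$. A \emph{step} is a piece of
work that takes constant time.

\begin{lemma}[Known capacity]\label{lem:table}
For each $i$ with $i_0\le i\le L+1$ there is a deterministic table $T_i$ for a
prefix-free set of strings with lengths in $(a_i,\ell_i]$, with the following
properties.
\begin{enumerate}
\item In constant time it can insert a string (or report failure), and decide
whether it holds a prefix of a given string $y$ with $a_i\le|y|\le N$.
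\item It can be created in $O(2^i)$ steps. Once insertions have ended, it can
be \emph{drained} and then destroyed in $O(2^i)$ steps. A draining step removes
and returns at most one string, and queries are allowed between these steps.
\item While it holds $m$ strings it occupies $m(\ell_i-a_i+1)+O(2^i\kappa)$
bits. All tables share the same $O(1)$ scans.
\item Fix a set $X$ of at most $2^i$ keys. With probability at least
$1-3\cdot2^{i-N}$ over $h$, it does not fail on any prefix-free sequence of
insertions that consists of prefixes of values $h(x)$ with $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
In stage $i$ we use $T_i$ and a bitmap $B_i$ indexed by $\{0,1\}^{a_i}$. We
start with $T_{i_0}$ empty and $B_{i_0}$ zero. During stage $i$ the following
job runs in the background; in stage $i_0$ only its last part is needed.
\begin{enumerate}
\item Drain $T_{i-1}$. Each returned string $s$ has $|s|\ge a_{i-1}+1=a_i$. If
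$|s|=a_i$, set $B_i[s]=1$. Otherwise insert $s$ into $T_i$.
\item Destroy $T_{i-1}$ and $B_{i-1}$.
\item Create $T_{i+1}$, and create $B_{i+1}$ with
$B_{i+1}[v0]=B_{i+1}[v1]=B_i[v]$ for all $v$.
\end{enumerate}
The job has $O(2^i)$ steps, and a complete stage has at least $2^{i-1}$
insertions. So $O(1)$ steps per insertion finish it in time.

A query $y$ is answered \YES{} if $B_i$ has a $1$ at the $a_i$-bit prefix of
$y$, or if $T_i$ holds a prefix of $y$, or if $T_{i-1}$ is not yet drained and
holds a prefix of $y$.

To insert a fingerprint $f$, first query $f$. If the answer is \YES{}, discard
$f$, as this changes no future answer. Otherwise \emph{keep} $f$ and insert it
into $T_i$. No earlier fingerprint is longer than $f$, so the kept fingerprints
are prefix-free.

Each kept fingerprint is either in one of $T_{i-1}$ and $T_i$, or has length at
most $a_i$. The $1$s of $B_i$ are exactly the $a_i$-bit extensions of those
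that are in neither table. Every operation preserves this invariant. It passes
to the next stage because $B_i$ does not change after part~1 of the job. Hence
all answers are correct.

The table $T_i$ only receives fingerprints of the first $2^i$ keys. So the
failure probability is at most $\sum_{i\le L}3\cdot2^{i-N}\le2^{2L-N}$.
Finally, at most three tables and three bitmaps exist at a time, and $T_{i+1}$
is empty. They occupy at most $n(\ell_i-i+\kappa+2)+O(2^i\kappa)$ bits, and
$2^i\le2n$.
\end{proof}

\section{Succinct Prefix Matching with Known Capacity}\label{sec:table}

It remains to prove Lemma~\ref{lem:table}. Fix $i$, and write $a=a_i$ and
$r=\ell_i-a+1$. The \emph{cell} of a string is its first $a$ bits, and its
\emph{bucket} is its first $i-i_0$ bits. So there are $2^{i-i_0}=O(2^i/L)$
buckets, each consisting of $M$ cells. A main array has an entry of $O(L)$ bits
for each bucket.

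A string is represented by an $r$-bit \emph{item}: remove its first $a$ bits
and pad the rest on the left with $0\cdots01$. Given the cell, a scan undoes
this. Each cell has a list of its items in order of insertion.

\subsection{Packing the Lists of a Bucket}

\begin{lemma}\label{lem:lists}
One can store $M$ lists, with at most $N$ items in total, in an extendable
array $A$ that has exactly one entry per item, together with $O(L)$ control
bits. The following operations take constant time, and the last two read only
the control bits:
\begin{itemize}
\item $\op{append}(b,\cdot)$ adds an item to the end of list $b\in[M]$;
\item $\op{position}(b,j)$ returns the position in $A$ of the $j$-th item of
list $b$;
\item $\op{list}(k)$ returns the list to which $A[k]$ belongs.
\end{itemize}
\end{lemma}

\begin{proof}
Call the entries $A[1],\dots,A[M]$ the \emph{buffer}. The control bits consist
of
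\begin{itemize}
\item the lengths of the $M$ lists;
\item for each occupied buffer entry, a \emph{tag} $(b,j)$ saying that it holds
the $j$-th item of list $b$;
\item a \emph{cursor} $z\in[M]$, initially $0$, and a binary \emph{trace}
$\sigma$, initially empty.
\end{itemize}
All but the trace take $O(M\log L)=O(L)$ bits. The \emph{distance} of a
buffered item of list $b$ is $(b-z)\bmod M$.

The first $M$ items simply fill the buffer. Each later append does the
following.
\begin{enumerate}
\item By a scan of the tags, select the buffered item of least distance $d$,
breaking ties by least $j$.
\item Advance the cursor by $d$ modulo $M$, and append $0^d1$ to $\sigma$.
\item Move the selected item to a new last entry of $A$. Put the new item, with
its tag, in the vacated buffer entry.
\end{enumerate}

To bound $|\sigma|$, consider the sum of the distances of the buffered items.
The cursor never passes a buffered item, so each $0$ lowers this sum by exactly
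$M$. An item leaves the buffer at distance $0$, and enters it at distance less
than $M$. The sum starts at $0$ and is never negative, so $\sigma$ has at most
$N$ zeros. It also has at most $N$ ones. Thus $|\sigma|\le2N=O(L)$.

The $k$-th $1$ of $\sigma$ corresponds to $A[M+k]$. The list of that item is
the number of zeros before this $1$, modulo $M$. The items of each list leave
the buffer in order, so the $j$-th $1$ belonging to list $b$ corresponds to the
$j$-th item of that list. Therefore $\op{position}$ and $\op{list}$ are
computed by a scan of the tags, followed if necessary by a scan of $\sigma$
with three counters.
\end{proof}

\subsection{Labels}

Let $s_1,s_2,\dots$ be the strings of a cell in order of insertion. The
\emph{label} $p_j$ is the shortest prefix of $s_j$ that has length at least $a$
and is not a prefix of any of $s_1,\dots,s_{j-1}$. It exists because the
strings are prefix-free, and later insertions do not affect it. The label $p_1$
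is the cell itself. For a string $y$ whose cell is nonempty, the
\emph{candidate} of $y$ is the last $s_j$ in that cell whose label is a prefix
of $y$.

\begin{claim}\label{clm:candidate}
No string of the cell has a longer common prefix with $y$ than the candidate
has. In particular, if some string of the cell is a prefix of $y$, then it is
the candidate.
\end{claim}

\begin{proof}
Let $q$ be the longest prefix of $y$ that is a prefix of some string of the
cell, and let $s_j$ be the first string with prefix $q$. By the definition of
labels, $p_j$ is a prefix of $q$, and hence of $y$. Suppose that a later label
$p_k$ is also a prefix of $y$. Then $p_k$ is a common prefix of $y$ and $s_k$,
so it is a prefix of $q$, and hence of $s_j$. This contradicts the definition
of $p_k$. Thus $s_j$ is the candidate.

A string of the cell that is a prefix of $y$ is a prefix of $q$, and hence of
$s_j$. By prefix-freeness it equals $s_j$.
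\end{proof}

\paragraph{Size Limits.}
The \emph{excess} of $s_j$ is $\xi_j=\max\{0,|p_j|-1-i\}$. If $\xi_j>0$, then
by the minimality of $p_j$, the string $s_j$ shares its first $i+\xi_j$ bits
with an earlier string. An insertion reports failure if it would result in
\begin{enumerate}
\item[(F1)] more than $N$ strings in a bucket,
\item[(F2)] more than $N/\kappa$ strings in a cell, or
\item[(F3)] total excess more than $14N$ in a bucket.
\end{enumerate}
Counters in the main array detect these events.

\paragraph{Storing the Labels.}
The \emph{label string} of a cell lists its labels in order. Each is written
without its first $a$ bits and is followed by a separator, using two bits per
symbol. The label $p_j$ takes at most $\kappa+\xi_j+2$ symbols. By the size
limits, each label string has $O(L)$ bits, and those of a bucket have
$O(L\kappa)$ bits in total.

Each bucket has a second extendable array, of words, in which every label
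string occupies a segment. When a label string outgrows its segment, we copy it
to a new segment of twice its length at the end of the array. This takes
constant time. Old segments are not reused. The successive segments of a cell
at least double in size, so together they are at most four times as long as its
label string. The array therefore has $O(L\kappa)$ bits. The addresses and
sizes of the $M$ current segments and the lengths of their contents take
$O(M\log L)=O(L)$ bits, and are kept in the main array.

\paragraph{Finding the Candidate.}
One scan finds the index $j$ of the candidate of $y$. The first head runs
through the label string. The second head compares each label with the bits of
$y$ after the first $a$, and is then rewound. The state remembers the index of
the last label that matched. Rewinding costs no more than comparing, so there
are $O(L)$ steps. A call to $\op{position}$ then locates $s_j$.

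\subsection{Operations and Space}

\paragraph{Query.}
Answer \YES{} if the cell of $y$ has a label, and the candidate of $y$ is still
present and is a prefix of $y$. This is correct by Claim~\ref{clm:candidate}.

\paragraph{Insertion.}
If the cell of the new string $s$ is empty, the label of $s$ is the cell.
Otherwise fetch the candidate of $s$. By Claim~\ref{clm:candidate}, the label
of $s$ is its longest common prefix with the candidate, extended by the next
bit of $s$. Check the size limits, add the label to the label string, and
$\op{append}$ the item to the list of the cell.

\paragraph{Draining.}
Go through the buckets in turn. While the array $A$ of the current bucket is
nonempty, take its last item, find its cell with $\op{list}$, return the
string, and shrink $A$ by one entry. The labels and control bits are left as
they are. A string is \emph{still present} exactly when its position is at most
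the current length of $A$, so queries remain correct. By (F1), draining takes
$O(2^i)$ steps. Creating a bucket takes $O(1)$ steps, and destroying a drained
one takes $O(\kappa)$ steps. For the whole table both are $O(2^i)$.

\paragraph{Space.}
Each string present takes $r$ bits. Everything else, including the array
headers, takes $O(L\kappa)$ bits per bucket, which is $O(2^i\kappa)$ bits in
all. This proves parts 1--3 of Lemma~\ref{lem:table}.

\subsection{Failure Probability}

Two prefixes of the same hash value cannot both lie in a prefix-free set, so
the inserted strings come from distinct keys of $X$. We show that each of
(F1)--(F3) implies an event that depends only on $h$ and $X$, and that has
probability at most $2^{-N}$ for a given bucket or cell. There are at most
$2^i$ buckets and at most $2^i$ cells, so part~4 follows by a union bound. Each
calculation involves at most $N$ hash values at a time, and these are
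independent.

\paragraph{Loads.}
A key falls in a given bucket with probability $2^{i_0-i}\le L2^{-i}$, and in a
given cell with probability $K2^{-i}$. Event (F1) needs $N$ keys of $X$ in the
bucket, and (F2) needs $k=\lceil N/\kappa\rceil$ keys of $X$ in the cell. Since
$N\ge7L$, and $k\ge eK^2$ for large $u$, the probabilities are at most
\[
\binom{2^i}{N}\Bigl(\frac{L}{2^i}\Bigr)^{N}
\le\Bigl(\frac{eL}{N}\Bigr)^{N}\le2^{-N}
\qquad\text{and}\qquad
\binom{2^i}{k}\Bigl(\frac{K}{2^i}\Bigr)^{k}
\le\Bigl(\frac{eK}{k}\Bigr)^{k}\le K^{-k}\le2^{-N}.
\]

\paragraph{Excess.}
A \emph{witness} consists of a set of $k\le N$ keys of $X$, an integer
$\xi(x)\in[0,N-i]$ for each of them, and a \emph{parent} in the set for each
$x$ with $\xi(x)>0$. We require that $\sum_x\xi(x)\ge14N$ and that the parent
relation has no cycle. The witness \emph{occurs} in a given bucket if
\begin{itemize}
\item $h(x)$ lies in the bucket whenever $\xi(x)=0$, and
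\item $h(x)$ shares its first $i+\xi(x)$ bits with the hash value of its parent
whenever $\xi(x)>0$.
\end{itemize}
If (F3) happens and (F1) does not, then the keys behind the strings of the
bucket, with their excesses, give a witness that occurs. There is no cycle
because each parent comes from an earlier string.

Fix a witness and reveal its hash values, parents before children. The
probability that it occurs is a product with one factor per key. The factor is
at most $L2^{-i}$ if $\xi(x)=0$, and is $2^{-i-\xi(x)}$ otherwise. Moreover
$\prod_x2^{-\xi(x)}\le2^{-7N}\prod_x2^{-\xi(x)/2}$. There are at most
$2^{ik}/k!$ sets of $k$ keys, and at most $N$ choices for each parent. Using
$\sum_{\xi\ge1}2^{-\xi/2}<3$, the probability that some witness occurs is at
most
\[
2^{-7N}\sum_{k\le N}\frac{2^{ik}}{k!}
\Bigl(L2^{-i}+N\sum_{\xi\ge1}2^{-i-\xi/2}\Bigr)^{k}
\le2^{-7N}\sum_{k\ge0}\frac{(4N)^k}{k!}
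=2^{-7N}e^{4N}\le2^{-N}.
\]
This completes the proof of Lemma~\ref{lem:table}, and with it the proof of
Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{ANS}
Y.~Arbitman, M.~Naor and G.~Segev.
Backyard cuckoo hashing: Constant worst-case operations with a succinct
representation. In \emph{FOCS}, 2010.

\bibitem{ADKF}
V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod and I.~A. Farad\v{z}ev.
On economical construction of the transitive closure of a directed graph.
\emph{Soviet Math. Dokl.}, 11, 1970.

\bibitem{BFGJMS}
M.~A. Bender, M.~Farach-Colton, M.~Goswami, R.~Johnson, S.~McCauley and
S.~Singh. Bloom filters, adaptivity, and the dictionary problem.
In \emph{FOCS}, 2018.

\bibitem{BFKKL}
M.~A. Bender, M.~Farach-Colton, J.~Kuszmaul, W.~Kuszmaul and M.~Liu.
On the optimal time/space tradeoff for hash tables.
In \emph{STOC}, 2022. arXiv:2111.00602.

\bibitem{BE19}
I.~O. Bercea and G.~Even.
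Fully-dynamic space-efficient dictionaries and filters with constant number of
memory accesses. arXiv:1911.05060, 2019.

\bibitem{BE22}
I.~O. Bercea and G.~Even.
An extendable data structure for incremental stable perfect hashing.
In \emph{STOC}, 2022.

\bibitem{BHKLZ}
G.~E. Blelloch, Y.~Hu, W.~Kuszmaul, T.~Li and R.~Zhou.
Dynamic entropy-encoded arrays in $O(1)$ time with nearly optimal space.
arXiv:2608.06066, 2026.

\bibitem{CFGMW}
L.~Carter, R.~Floyd, J.~Gill, G.~Markowsky and M.~Wegman.
Exact and approximate membership testers. In \emph{STOC}, 1978.

\bibitem{Aleph}
N.~Dayan, I.~O. Bercea and R.~Pagh.
Aleph Filter: To infinity in constant time. \emph{PVLDB}, 17(11), 2024.

\bibitem{Infini}
N.~Dayan, I.~O. Bercea, P.~Reviriego and R.~Pagh.
InfiniFilter: Expanding filters to infinity and beyond. In \emph{SIGMOD}, 2023.

\bibitem{Knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
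Addison-Wesley, second edition, 1998.

\bibitem{KPXZZ}
W.~Kuszmaul, A.~Putterman, T.~Xu, H.~Zhou and R.~Zhou.
Resizable retrieval. arXiv:2606.15944, 2026.

\bibitem{LYY}
M.~Liu, Y.~Yin and H.~Yu.
Succinct filters for sets of unknown sizes.
In \emph{ICALP}, 2020. arXiv:2004.12465.

\bibitem{Morrison}
D.~R. Morrison.
PATRICIA: Practical algorithm to retrieve information coded in alphanumeric.
\emph{J. ACM}, 15(4), 1968.

\bibitem{PSW}
R.~Pagh, G.~Segev and U.~Wieder.
How to approximate a set without knowing its size in advance.
In \emph{FOCS}, 2013. arXiv:1304.1188.

\bibitem{RR}
R.~Raman and S.~S. Rao.
Succinct dynamic dictionaries and trees. In \emph{ICALP}, 2003.

\bibitem{Siegel}
A.~Siegel.
On universal classes of extremely random constant-time hash functions.
\emph{SIAM J. Comput.}, 33(3), 2004.

\bibitem{Thorup}
M.~Thorup.
Simple tabulation, fast expanders, double tabulation, and high independence.
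In \emph{FOCS}, 2013. arXiv:1311.3121.

\end{thebibliography}

\end{document}
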